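\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{I\kern-1ptI}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sspan}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}

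\begin{document}
\title[The conformal Bonnet theorem and the Gau\ss\ equation]
{The conformal Bonnet theorem without the Codazzi and Ricci equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The conformal Bonnet theorem of Burstall and Calderbank reconstructs an
$m$-dimensional submanifold of $S^{m+p}$ from a conformal metric, a normal
connection and a tracefree second fundamental form satisfying Gau\ss, Codazzi
and Ricci equations. In Part I we remove the normal connection and the last
two equations whenever two Koszul homology groups vanish. In Part II we prove
that these groups vanish for a generic tracefree second fundamental form if
$p<\binom{\lfloor m/2\rfloor}2$ or $p\leq\frac16(m+1)(m-4)-2m^{3/2}$. In
Part III we give applications, and show that this range is asymptotically
optimal for such a reduction: beyond $\frac16(m+1)(m-4)$, the Codazzi equation
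ceases to be a first order consequence of the Gau\ss\ equation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper asks how much of the hypothesis of the conformal Bonnet theorem is
needed. We take that theorem in the form given by F.~Burstall and
D.~Calderbank~\cite{BC}. In dimension $m\geq4$, it says that a conformal
metric, a metric connection $\nabla$ on a bundle of rank $p$, and a tracefree
symmetric form $\II^0$ with values in that bundle come from a local immersion
into $S^{m+p}$ precisely when they satisfy three equations. One of these, the
Gau\ss\ equation, is algebraic in $\II^0$ and does not involve $\nabla$: it
expresses the Weyl curvature as a quadratic function of $\II^0$. The other
two, the Codazzi and Ricci equations, are differential equations. We shall
show that, for generic $\II^0$ and $p$ up to about $m^2/6$, the algebraic
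equation suffices.

The conformal Bonnet theorem goes back to E.~Cartan~\cite{Car}, and to K.~Yano
and Y.~Mut\^o~\cite{YM}, whose version has five equations. The homological
approach of~\cite{BC} brings the number down to three. The conformal
Gau\ss--Codazzi--Ricci equations have since been treated by A.~Santi~\cite{San}
using $G$-structures, and by S.~Curry, A.R.~Gover and D.~Snell~\cite{CGS}
using tractor calculus.

The idea of eliminating equations by means of the second Bianchi identity is
classical. For hypersurfaces of euclidean space, T.~Thomas~\cite{Tho} showed
that the Gau\ss\ equation implies the Codazzi equation if the second
fundamental form has rank at least four (see~\cite{AH} for dimension three).
C.~Allendoerfer~\cite{All} extended this to higher codimension when the type
number is at least four, a hypothesis which forces $p\leq m/4$.
R.~Blum~\cite{Blu} (see also~\cite{Goe}) approached larger codimensions by
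counting the equations and unknowns in the linear system which the Bianchi
identity provides. That count suggests the bound $m(m-2)/8$, but any
conclusion drawn from it is conditional on the rank of the system. Generic
second fundamental forms were studied, with a view to rigidity, by E.~Berger,
R.~Bryant and P.~Griffiths~\cite{BBG}.

The real problem is therefore to find the rank. The system always has trivial
solutions, which account for the freedom to change $\nabla$, and we need to
know when it has no others. This asks when generic quadrics in a certain
algebra have only Koszul relations in a given degree, a question of the same
kind as R.~Fr\"oberg's conjecture~\cite{Fro} (see~\cite{BDL} for recent work).

We use two tools. The first is B.~Kostant's theorem on Lie algebra
homology~\cite{Kos}, applied to a dual pair in the sense of
R.~Howe~\cite{How}. The second starts from the differentiation argument of
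Terracini's lemma, and from the principle that an increasing family of
subspaces which stops growing must produce an invariant subspace. This
principle is due to B.~\AA dlandsvik~\cite{Adl}, G.~Nenashev~\cite{Nen}, and
A.~Taveira Blomenhofer and A.~Casarotti~\cite{BlCa}. Their estimates leave a
number of cases undecided which here would be of order $m^3$, whereas there
are only about $m^2/2$ cases in all. We prove a second order version of the
principle, which tolerates the Koszul relations and leaves only $2m^{3/2}$
cases.

\subsection*{Contents and results}

In Part I we define an explicit linear algebraic condition on the value of
$\II^0$ at a point, called \emph{regularity} (Definition~\ref{d:reg}). We then
adapt the argument of Thomas and Allendoerfer to regular data. Part II, which
contains the main work, shows that regularity is generic. To state the outcome
(Theorems~\ref{t:bonnet} and~\ref{t:generic}), put
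\begin{equation*}
p(m)=\max\Bigl\{\binom{\lfloor m/2\rfloor}{2}-1,\;
\frac{(m+1)(m-4)}6-2m^{3/2}\Bigr\}.
\end{equation*}

\begin{result}
Let $m\geq4$ and $1\leq p\leq p(m)$. Then the regular forms are a nonempty
Zariski open subset of $S^2_0\R^{m*}\otimes\R^p$. A conformal $m$-manifold can
be locally conformally immersed in $S^{m+p}$, with a given regular tracefree
second fundamental form, if and only if the Gau\ss\ equation holds. The
immersion is then unique up to M\"obius transformation.
\end{result}

The Ricci equation alone is generically redundant in the larger range
$p<\lfloor m^2/4\rfloor$.

Part III begins with a converse (Theorem~\ref{t:sharp}), which shows that the
constant $1/6$ is best possible for a reduction of this kind.

\begin{result}
Let $m\geq4$ and $\frac16(m+1)(m-4)<p<\dim S^2_0\R^m$. Then any form in
$S^2_0\R^{m*}\otimes\R^p$ with linearly independent components is the value,
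at a point $x$, of data which satisfy the Gau\ss\ equation to first order at
$x$, but violate the Codazzi equation at $x$ for every normal connection.
\end{result}

We then determine the regular hypersurfaces, derive a criterion for conformal
immersion which involves only the pointwise values of the Weyl curvature, and
extend Allendoerfer's theorem from codimension $m/4$ to generic data of
codimension $p(m)+1$.

Two limitations should be stated. We do not close the gap between $p(m)$ and
$\frac16(m+1)(m-4)$, except for $m\leq6$. Also, the second theorem concerns
first order consequences of the Gau\ss\ equation, and does not exclude that
higher derivatives force the Codazzi equation in a larger range. Throughout
the paper $m\geq4$, and all geometric data are smooth.

\part{Koszul Homology and the Conformal Bonnet Theorem}

In section~\ref{s:alg} we set up the algebra in which the
Gau\ss--Codazzi--Ricci equations live, and define regularity. In
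section~\ref{s:gcr} we show that, once the Gau\ss\ equation holds, the
obstructions to the other two equations are Koszul cycles.

\section{Double forms}\label{s:alg}

\subsection{The Bianchi subalgebra}

Let $V$ be a real or complex vector space with basis $e^1,\ldots,e^m$, and let
$\bar V$ be a second copy of $V$, with basis $\bar e^i$. The algebra of
\emph{double forms} (cf.~\cite{Kul}) is
\begin{equation*}
E=\Lambda(V\oplus\bar V)=\bigoplus E^{k,l},\qquad
E^{k,l}=\Lambda^kV\otimes\Lambda^l\bar V.
\end{equation*}
We write its product by juxtaposition. The kernel $B$ of the derivation
$\bar e^i\mapsto e^i$, $e^i\mapsto0$ is a bigraded subalgebra, consisting of
the double forms which satisfy the first Bianchi identity. For $l\leq k\leq
m$, $B^{k,l}$ is the irreducible $\GL(V)$-module whose Young diagram has
columns of lengths $k$ and $l$~\cite{How}. Thus $B^{k,0}=\Lambda^kV$, and
$B^{2,2}$ is the space of curvature tensors. We put
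\begin{equation*}
Q=B^{1,1},\qquad X=B^{2,1},\qquad Y=B^{3,2},
\end{equation*}
and identify $S^2V$ with $Q$ by $h\mapsto\sum h_{ij}e^i\bar e^j$. Elements of
$Q$ are central in $E$, and
\begin{equation*}
\dim Q=\tbinom{m+1}2,\quad \dim X=\tfrac13m(m^2-1),\quad
\dim Y=\tfrac1{24}m^2(m^2-1)(m-2).
\end{equation*}
A nondegenerate $g\in Q$ is a symplectic element of
$\Lambda^2(V\oplus\bar V)$, so multiplication by $g$ is injective in total
degree less than $m$. In particular it is injective on $Q$, on $\Lambda^2V$
and on $X$. By irreducibility, $VQ=X$ and $QX=Y$.

\subsection{Regular systems}

Let $h=(h_1,\ldots,h_r)\in Q^r$, with span $\sspan h$. A \emph{relation} of
$h$ is an element $(C_a)\in X^r$ with $\sum_ah_aC_a=0$. It is \emph{trivial}
if $C_a=\sum_b\omega_{ab}h_b$ for some $\omega_{ab}=-\omega_{ba}\in V$.

\begin{defn}\label{d:reg}
A linearly independent $h\in Q^r$ is \emph{regular} if it has the following
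two properties:
\begin{itemize}
\item[(C)] every relation of $h$ is trivial;
\item[(R)] if $\rho_{ab}=-\rho_{ba}\in\Lambda^2V$ and $\sum_b\rho_{ab}h_b=0$
for all $a$, then $\rho=0$.
\end{itemize}
Let $g$ be a euclidean metric and $\II^0$ a vector-valued tracefree symmetric
form, with components $h_1,\ldots,h_p$. We say $\II^0$ is \emph{full} if these
are linearly independent. We say it has property (C) or (R), or is regular, if
this is true of $(g,h_1,\ldots,h_p)$.
\end{defn}

Linear independence is understood to be part of each property. Both depend
only on $N=\sspan h$: they assert the exactness of the following strands of
the Koszul complex:
\begin{equation*}
\Lambda^2N\otimes V\to N\otimes X\to Y,\qquad
0\to\Lambda^2N\otimes\Lambda^2V\to N\otimes B^{3,1}.
\end{equation*}
In particular, regularity of $\II^0$ is conformally invariant.

\begin{lemma}\label{l:inj}
If $h$ is linearly independent, $\omega_{ab}=-\omega_{ba}\in V$, and
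$\sum_b\omega_{ab}h_b=0$ for all $a$, then $\omega=0$.
\end{lemma}
\begin{proof}
The tensor $\sum_{a,b}\omega_{ab}(x)h_a(u,v)h_b(y,z)$ is symmetric in $x,y,z$
by hypothesis. It changes sign when $(u,v)$ and $(y,z)$ are exchanged, so it
is also symmetric in $x,u,v$. It is therefore totally symmetric, and hence
zero.
\end{proof}

The trivial relations thus form a space of dimension $m\binom r2$. It follows
that (C), like (R), is a Zariski open condition on $h$. The Euler
characteristic of the first strand factorizes:
\begin{equation}\label{e:chi}
\begin{split}
\chi(r)&:=\dim Y-r\dim X+m\tbinom r2=\tfrac m2(\dim Q-r)(r_*-r),\\
r_*&:=\tfrac16(m-1)(m-2)=\tfrac16(m+1)(m-4)+1.
\end{split}
\end{equation}
If (C) holds then $\chi(r)\geq0$, while if $NX=Y$ then $\chi(r)\leq0$.

\section{The Gau\ss--Codazzi--Ricci equations}\label{s:gcr}

\subsection{The equations in a gauge}

Let $\Sigma$ be a conformal $m$-manifold carrying a euclidean vector bundle of
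rank $p$, which is to be the weightless normal bundle. Let $\II^0$ be a
tracefree symmetric form with values in this bundle, of the conformal weight
of a second fundamental form. Fix a metric $g$ in the conformal class, with
Levi-Civita connection $D$, and choose local orthonormal frames. We take
$V=T^*\Sigma$, so that $\II^0$ has components $h_1,\ldots,h_p$ in $Q$. A
metric connection $\nabla$ on the normal bundle is given by $1$-forms
$\omega_{ab}=-\omega_{ba}$.

The operator $d^D=\sum_ie^iD_{e_i}$ is an odd derivation of double forms which
preserves $B$ and kills $g$. If $\Omega_{ij}$ are the curvature forms of $D$,
then $R=-\frac12\sum\Omega_{ij}\bar e^i\bar e^j$ is a section of $B^{2,2}$,
equal to $\frac12g^2$ on the unit sphere, and the second Bianchi identity is
$d^DR=0$. We write $k\in Q$ as $\sum_ik_i\bar e^i$ with $k_i\in V$, and put
$[k,k']=\sum_ik_ik'_i\in\Lambda^2V$. The conformal Gau\ss, Codazzi and Ricci
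equations are then
\begin{align}
R&=\tfrac12\textstyle\sum_ah_a^2+gP
&&\text{for some section $P$ of $Q$},\label{e:G}\\
0&=d^Dh_a+\textstyle\sum_b\omega_{ab}h_b+\alpha_ag
&&\text{for some $1$-forms $\alpha_a$},\label{e:C}\\
[h_a,h_b]&=d\omega_{ab}+\textstyle\sum_c\omega_{ac}\omega_{cb}.\label{e:R}
\end{align}
Here $P$ and $\alpha_a$ are determined by taking traces. Thus~\eqref{e:G} says
that the Weyl curvature is the Weyl part of $\frac12\sum h_a^2$,
and~\eqref{e:C} says that $d^{\nabla,D}\II^0$ has no tracefree part.

\begin{thm}[Burstall--Calderbank {\cite[\S11.5]{BC}}]\label{t:BC}
The data consisting of the conformal metric, $\nabla$ and $\II^0$ are induced,
locally, by an immersion of $\Sigma$ into $S^{m+p}$ if and only
if~\eqref{e:G}--\eqref{e:R} hold. They determine the immersion up to M\"obius
transformation.
\end{thm}

\subsection{The reduced conformal Bonnet theorem}

Suppose that~\eqref{e:G} holds. Applying $d^D$ gives
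\begin{equation}\label{e:bianchi}
g\,d^DP+\textstyle\sum_ah_a\,d^Dh_a=0,
\end{equation}
so that $(d^DP,d^Dh_1,\ldots,d^Dh_p)$ is a relation of $(h_0,h_1,\ldots,h_p)$,
where $h_0=g$.

\begin{prop}\label{p:codazzi}
Suppose that $\II^0$ is full and satisfies~\eqref{e:G}, and that it has
property \textup{(C)} on a dense set. Then there is a unique metric connection
$\nabla$ satisfying~\eqref{e:C}.
\end{prop}
\begin{proof}
If~\eqref{e:C} holds, then~\eqref{e:bianchi} becomes
$g(d^DP-\sum\alpha_ah_a)=0$, whence
\begin{equation}\label{e:dP}
d^DP=\textstyle\sum_a\alpha_ah_a.
\end{equation}
Put $\omega_{a0}=-\omega_{0a}=\alpha_a$. Then~\eqref{e:C} and~\eqref{e:dP} say
exactly that the relation~\eqref{e:bianchi} is the trivial relation defined by
$(-\omega_{ab})_{0\leq a,b\leq p}$. By Lemma~\ref{l:inj}, the trivial
relations form a smooth vector bundle, parameterized isomorphically by such
matrices. The relation~\eqref{e:bianchi} lies in this bundle on a dense set,
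hence everywhere. So $\omega$ exists, and is smooth and unique. By uniqueness,
the connections obtained in different frames agree.
\end{proof}

\begin{prop}\label{p:ricci}
If~\eqref{e:G} and~\eqref{e:C} hold, and $\II^0$ has property \textup{(R)} on
a dense set, then~\eqref{e:R} holds.
\end{prop}
\begin{proof}
Equation~\eqref{e:G} reads $\Omega_{ij}=\sum_ah_{ai}h_{aj}+e^iP_j+P_ie^j$. For
a section $k$ of $Q$ we have $\sum_je^jk_j=0$, and therefore
\begin{equation}\label{e:dd}
(d^D)^2k=\textstyle\sum_{i,j}\Omega_{ij}k_j\bar e^i
=\sum_a[h_a,k]h_a+[P,k]g.
\end{equation}
Define a skew matrix of $2$-forms, indexed by $0,\ldots,p$, by setting, for
$a,b\geq1$,
\begin{align*}
\rho_{ab}&=d\omega_{ab}+\textstyle\sum_{c\geq1}\omega_{ac}\omega_{cb}
-[h_a,h_b],\\
\rho_{a0}&=d\alpha_a+\textstyle\sum_{c\geq1}\omega_{ac}\alpha_c-[h_a,P].
\end{align*}
Apply $d^D$ to~\eqref{e:C}, and substitute from~\eqref{e:C} and~\eqref{e:dd}.
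The result is $\sum_{b\geq0}\rho_{ab}h_b=0$ for $a\geq1$. Treating~\eqref{e:dP}
in the same way gives
\begin{equation*}
\textstyle\sum_{a\geq1}[h_a,P]h_a
=\sum_{a\geq1}\bigl(d\alpha_a+\sum_{c\geq1}\omega_{ac}\alpha_c\bigr)h_a,
\end{equation*}
which is the same identity for $a=0$. By (R), $\rho$ vanishes on a dense set,
and hence everywhere.
\end{proof}

These two propositions and Theorem~\ref{t:BC} give the following result.

\begin{thm}\label{t:bonnet}
Let $\II^0$ be full at every point of $\Sigma$ and regular on a dense set.
Then $\Sigma$ can be locally conformally immersed in $S^{m+p}$, with tracefree
second fundamental form $\II^0$, if and only if the Gau\ss\
equation~\eqref{e:G} holds. In this case the conformal metric and $\II^0$
determine the normal connection, and they determine the immersion up to
M\"obius transformation.
\end{thm}

\part{Generic Regularity}

We now show that regular systems exist. Section~\ref{s:models} gives two
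explicit models. The first yields property (R) for $r$ up to $m^2/4$, and the
second yields property (C) for $r$ up to about $m^2/8$. To reach $m^2/6$ we
argue indirectly. In section~\ref{s:dich} we prove a dichotomy for equivariant
polynomial maps. In section~\ref{s:generic} we use it to show that, if a
general system has a nontrivial relation, then a slightly larger one satisfies
$NX=Y$, which~\eqref{e:chi} forbids.

Until \S\ref{ss:real} we work over $\C$. A statement holds for a
\emph{general} point of an irreducible variety if it holds on a nonempty
Zariski open subset.

\section{Two models}\label{s:models}

\subsection{Products}

We say that $h\in Q^r$ has property (L) if $\sum v_ah_a=0$, with $v_a\in V$,
implies that all $v_a=0$. This too is an open condition.

\begin{prop}\label{p:product}
If $r\leq\lfloor m^2/4\rfloor$, then a general $h\in Q^r$ has properties
\textup{(L)} and \textup{(R)}.
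\end{prop}
\begin{proof}
Both properties pass to subsystems, so one example with
$r=\lfloor m^2/4\rfloor$ suffices. Write $V^*=T_1\oplus T_2$ with
$\dim T_1=\lfloor m/2\rfloor$, and let $h$ be a basis of the symmetric forms
which vanish on $T_1\times T_1$ and on $T_2\times T_2$.

If $\sum v_ah_a=0$, then $\sum v_a(x)h_a(y,z)$ is totally symmetric. It
vanishes whenever two arguments lie in the same $T_i$, so it is zero. This
proves (L).

Given $\rho_{ab}$ as in (R), put
$\rho(x,y;u,v;u',v')=\sum\rho_{ab}(x,y)h_a(u,v)h_b(u',v')$. This is skew under
exchange of the last two pairs. Suppressing the last pair, we have
\begin{equation*}
\rho(x,y;u,v)+\rho(y,u;x,v)+\rho(u,x;y,v)=0.
\end{equation*}
Take $x,y,v$ in one summand and $u$ in the other. The last two terms vanish,
and so $\rho$ vanishes whenever its first two arguments lie in the same
summand. Next take $x,u$ in one summand and $y,v$ in the other. We obtain
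$\rho(x,y;u,v)=\rho(u,y;x,v)$. The same holds with $(u',v')$ in place of
$(u,v)$. Hence, for $x,u,u'\in T_1$ and $y,v,v'\in T_2$, the tensor $\rho$ is
symmetric in $x,u,u'$ and in $y,v,v'$. It is then symmetric under exchange of
the last two pairs, and so is zero.
\end{proof}

\subsection{Lie algebra homology}

We need the following case of Kostant's theorem~\cite{Kos}. Let $\alpha$ be a
simple root of a complex semisimple Lie algebra, and let $\mathfrak n$ be the
sum of the root spaces of the positive roots involving $\alpha$. If $M$ is a
finite dimensional irreducible module with lowest weight $\lambda$, then
$H_1(\mathfrak n,M)$ is an irreducible module for the Levi factor, with lowest
weight $\lambda+(1-\langle\lambda,\alpha^\vee\rangle)\alpha$.

\begin{prop}\label{p:kostant}
If $r\leq\binom{\lfloor m/2\rfloor}2$, then a general $h\in Q^r$ has property
\textup{(C)}.
\end{prop}
\begin{proof}
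First let $m=2k$, and let $x_1,y_1,\ldots,x_k,y_k$ be a basis of $V$. The
$2\times2$ minors of the matrix with rows $(x_i)$ and $(y_i)$ are, up to a
factor, the elements
\begin{equation*}
h_{ij}=x_i\bar y_j+\bar y_ix_j-\bar x_iy_j-y_i\bar x_j\qquad(i<j)
\end{equation*}
of $Q$. The right hand side is a nondegenerate symmetric pairing between the
quadruples $(x_i,y_i,\bar x_i,\bar y_i)$ and $(x_j,y_j,\bar x_j,\bar y_j)$.
Diagonalizing the pairing, we find a basis $\psi_i^\nu$ of $V\oplus\bar V$,
with $1\leq\nu\leq4$, such that $h_{ij}=\sum_\nu\psi_i^\nu\psi_j^\nu$.

Now $\Lambda\C^k$ is the full spin module of $\mathfrak{so}(2k,\C)$. The
abelian nilradical $\mathfrak n=\Lambda^2\C^k$, belonging to
$\alpha=\eps_{k-1}+\eps_k$, acts on it by multiplication. Hence
$E\cong(\Lambda\C^k)^{\otimes4}$ is an $\mathfrak{so}(2k,\C)$-module on which
$\mathfrak n$ acts by multiplication by the $h_{ij}$. The Koszul complex of
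the $h_{ij}$ over $E$ is thus the complex computing
$H_\bullet(\mathfrak n,E)$. We grade it by giving $\mathfrak n$ degree two. A
monomial with $\mu_i$ factors of lower index $i$ has weight
$\sum(\mu_i-2)\eps_i$, so the degree is determined by the action of the centre
of the Levi factor $\mathfrak{gl}(k,\C)$.

Consider an irreducible summand of $E$, with lowest weight
$\lambda=\sum(\mu_i-2)\eps_i$. Then
$n:=-\langle\lambda,\alpha^\vee\rangle=4-\mu_{k-1}-\mu_k\geq0$. By Kostant's
theorem, the first homology of this summand lies in degree
\begin{equation*}
\textstyle\sum_i\mu_i+2(n+1)\geq(4-n)+2(n+1)\geq6.
\end{equation*}
So $H_1(\mathfrak n,E)$ vanishes in degrees at most five. If $m=2k+1$, we
tensor the complex with an exterior algebra on two more generators, and the
same conclusion holds.

Vanishing in bidegree $(3,2)$ gives (C), and vanishing in degree three gives
(L). These imply (C) for any subsystem. Indeed, if $C_a=\sum_b\omega_{ab}h_b$
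is zero for some $a$, then by (L) the $a$th row and column of $\omega$ are
zero.
\end{proof}

\section{Equivariant polynomial maps}\label{s:dich}

Let $G=\GL(V)$, let $A$ be a finite dimensional rational $G$-module, and fix
$r\geq1$. For a subspace $N\subseteq Q$, put $M(N)=A\times N^r$, and denote
its points by $(s,h)$. Fix positive integers $t,u$ such that
\begin{equation}\label{e:tu}
\tbinom t2>\dim X,\qquad u(u+1)>\dim X,\qquad r':=r+t+2u+1\leq\dim Q.
\end{equation}
This section is devoted to the following result.

\begin{thm}\label{t:dich}
Let $\sigma\colon M(Q)\to X$ be a $G$-equivariant polynomial map. Then at
least one of the following holds\textup:
\begin{enumerate}
\item $\sigma(s,h)\in V\sspan h$ whenever $h$ is linearly
independent\textup;
\item $\sigma(M(N))$ spans $X$ for a general subspace $N\subseteq Q$ of
dimension $r'$.
\end{enumerate}
\end{thm}

We shall repeatedly use the fact that the kernels of an algebraic family of
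linear maps form a vector bundle near a general parameter. An element of such
a kernel can therefore be extended holomorphically to nearby parameters.

\subsection{Vanishing to second order}

A polynomial \emph{vanishes to order $k$} along $M(N)$ if its derivatives of
order less than $k$ vanish there.

\begin{lemma}\label{l:second}
Let $Q'\subseteq Q$ be a subspace, let $r+t\leq j\leq\dim Q'$, and let $F'$ be
a finite dimensional space of polynomials on $M(Q')$. Suppose that
$\dim F'|_{M(N)}<\binom t2$ for general $N\subseteq Q'$ of dimension $j$. Then,
for general such $N$, no nonzero element of $F'$ vanishes to second order
along $M(N)$.
\end{lemma}
\begin{proof}
Suppose not. Let $k\geq2$ be maximal such that, for general $N$, some nonzero
$f\in F'$ vanishes to order $k$ along $M(N)$. Fix such $N$ and $f$, and a
complement $N^c$ to $N$ in $Q'$. For small $\tau\in\Hom(N,N^c)$, extend $f$ to
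a holomorphic family $f_\tau\in F'$ vanishing to order $k$ along
$M((1+\tau)N)$. For $(s,h)\in M(N)$, Taylor expansion about $(s,h+\tau h)$
gives
\begin{equation*}
f_\tau(s,h)=\frac{(-1)^k}{k!}\,d^kf_{(s,h)}(\tau h,\ldots,\tau h)
+O(|\tau|^{k+1}).
\end{equation*}
Taking the leading term and polarizing, we see that all the functions
$d^kf(\tau_1h,\ldots,\tau_kh)$ lie in $F'|_{M(N)}$. They are not all zero,
since $k$ is maximal and $\tau h$ is an arbitrary element of $(N^c)^r$ when
$h$ is linearly independent.

Choose a nonzero one with $\tau_i=\xi_i\otimes w_i$, where $\xi_i\in N^*$ and
$w_i\in N^c$. Now let $\xi_1$ and $\xi_2$ vary, keeping the rest fixed. The
resulting functions are the components of a nonzero polynomial map
$\Theta\colon M(N)\to N\otimes N$ with
$\Theta(s,h)\in\sspan h\otimes\sspan h$. The span $Z$ of the values of
$\Theta$ therefore has dimension less than $\binom t2$. It meets $H\otimes H$
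nontrivially for a general $r$-dimensional $H\subseteq N$, and hence for every
such $H$.

The subspaces of $N\otimes N$ of dimension $\dim Z$ with this last property
form a closed $\GL(N)$-invariant subset of a grassmannian. By Borel's fixed
point theorem, one of them, $Z_0$, is stable under the upper triangular
matrices for a basis $n_1,\ldots,n_j$ of $N$. Let $H$ be spanned by the last
$r$ basis vectors. Then $Z_0\cap(H\otimes H)$ is stable under the diagonal
matrices, so it contains a nonzero vector of weight $\eps_b+\eps_c$ with
$b,c>t$. For any $b'<c'\leq t$, the elementary matrices $n_b\mapsto n_{b'}$
and $n_c\mapsto n_{c'}$, acting in turn as derivations, take this to a nonzero
vector of $Z_0$ of weight $\eps_{b'}+\eps_{c'}$. Thus
$\dim Z_0\geq\binom t2$, a contradiction.
\end{proof}

\subsection{Normal derivatives}

From now on we suppose that $\sigma\neq0$ and that (ii) of
Theorem~\ref{t:dich} fails. Since $X$ is irreducible, the space $F$ of
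components of $\sigma$ is a $G$-module isomorphic to $X^*$. Let
$F_N\subseteq F$ consist of the elements vanishing on $M(N)$, and let $\phi_j$
be its dimension for general $N$ of dimension $j$. By assumption $\phi_j>0$
for $j\leq r'$.

For a polynomial $f$ on $M(Q)$ vanishing on $M(N)$, and $w\in Q$, define
\begin{equation*}
f_w\colon M(N)\to N,\qquad
f_w(s,h)=\textstyle\sum_b(\partial_{b,w}f)(s,h)\,h_b,
\end{equation*}
where $\partial_{b,w}$ is the derivative with respect to $h_b$ in the
direction $w$. This is linear in $w$ and zero for $w\in N$. If $\dim N\geq r$,
then all the $f_w$ are zero if and only if $f$ vanishes to second order along
$M(N)$.

Let $\cD(N)$ be the span of the $f_w$ for $f\in F_N$ and $w\in Q$, and let
$\beta_j$ be its dimension for general $N$ of dimension $j$. By
Lemma~\ref{l:second}, $\beta_j>0$ for $r+t\leq j\leq r'$. If $N'\subseteq N$,
then restriction maps $\cD(N)$ into $\cD(N')$.

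\begin{lemma}\label{l:normal}
Let $N$ be general of dimension $j\geq r+t+2$, and let $N'$ be a general
hyperplane in $N$. Then\textup:
\begin{enumerate}
\item $\xi\circ n\in F|_{M(N)}$ for all $\xi\in N^*$ and $n\in\cD(N)$\textup;
\item the restriction map $\cD(N)\to\cD(N')$ is injective\textup;
\item $\beta_j\leq\phi_{j-1}-\phi_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N_\eps=(1+\eps\,\xi\otimes w)N$, and extend $f\in F_N$ to a family
$f^\eps\in F_{N_\eps}$. Differentiating $f^\eps(s,h+\eps\,\xi(h)w)=0$ at
$\eps=0$ gives $\xi\circ f_w=-\dot f|_{M(N)}$.

(ii) Any $n\in\cD(N)$ has the form $\sum c_bh_b$, with $c_b$ polynomials on
$M(N)$. If $n$ vanishes on $M(N')$, then so do the $c_b$. Hence
$\xi\circ n=\sum c_b\,\xi(h_b)$ vanishes to second order along
$M(N'\cap\ker\xi)$. For general $\xi$, the subspace $N'\cap\ker\xi$ is general
of codimension two in $N$. By (i) and Lemma~\ref{l:second}, with $Q'=N$ and
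$F'=F|_{M(N)}$, we get $\xi\circ n=0$. Thus $n=0$.

(iii) Write $N'=\ker\xi$. By (i), $n\mapsto\xi\circ n$ maps $\cD(N)$ into
$F_{N'}/F_N$, and it is enough to show that this map is injective. Suppose
that $\xi\circ n=0$, and let $\xi'\in N^*$. Since $\xi$ is general, $n$
extends to a family $n^\eps\in\cD(N)$ with $(\xi+\eps\xi')\circ n^\eps=0$.
Then $\xi'\circ n=-\xi\circ\dot n$, which vanishes on $M(N')$. As $\xi'$ is
arbitrary, $n$ vanishes on $M(N')$, and so $n=0$ by (ii).
\end{proof}

The $2u$ positive integers $\beta_{r+t+2},\ldots,\beta_{r'}$ therefore form a
nonincreasing sequence with sum at most $\dim X$. If no value occurred three
times, the sum would be at least $u(u+1)$, contrary to~\eqref{e:tu}. We may
thus fix $j$, with $r+t+4\leq j\leq r'$, such that
\begin{equation}\label{e:stat}
\beta_{j-2}=\beta_{j-1}=\beta_j=:\beta,\qquad 0<\beta\leq\tfrac13\dim X.
\end{equation}

\subsection{Gluing}

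Equation~\eqref{e:stat} forces the spaces $\cD(N)$ to fit together.

\begin{lemma}\label{l:glue}
There is a $G$-invariant space $\cD$ of polynomial maps $M(Q)\to Q$ which
restricts isomorphically onto $\cD(N)$ for general $N$ of dimension $j$.
\end{lemma}
\begin{proof}
Call a polynomial map \emph{admissible} if it has degree at most $\deg\sigma$
in each of the vector variables $s,h_1,\ldots,h_r$. Elements of $\cD(N)$ are
admissible. Put $\cE(N)=\cD(N)$ if $\dim N\leq j$. If $\dim N>j$, let $\cE(N)$
consist of the admissible maps $M(N)\to N$ whose restriction to $M(L)$ lies in
$\cD(L)$ for general $L\subset N$ of dimension $j$. These finite dimensional
spaces depend constructibly on $N$, and $\cE(Q)$ is $G$-invariant. We may take
$\cD=\cE(Q)$ once we have proved the following for $j-1\leq i\leq\dim Q$:
\begin{itemize}
\item[$(*_i)$] for a general pair $N_0\subset N$ of dimensions $i-1$ and $i$,
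restriction is an isomorphism $\cE(N)\to\cE(N_0)$.
\end{itemize}
For $i=j-1$ and $i=j$ this follows from Lemma~\ref{l:normal}(ii)
and~\eqref{e:stat}. Let $i>j$, and assume $(*_{i-1})$ and $(*_{i-2})$. By
definition, restriction to a general hyperplane $N_0$ does map $\cE(N)$ into
$\cE(N_0)$.

Let $n_0\in\cE(N_0)$. For a general hyperplane $N_1\subset N$, $(*_{i-1})$
provides a unique $n_{N_1}\in\cE(N_1)$ agreeing with $n_0$ on
$M(N_0\cap N_1)$, and this depends rationally on $N_1$. Any extension of $n_0$
to $\cE(N)$ must restrict to $n_{N_1}$. Since the $M(N_1)$ sweep out a dense
subset of $M(N)$, there is at most one extension.

For a general pair $(N_1,N_2)$, the maps $n_{N_1}$ and $n_{N_2}$ agree on
$M(N_0\cap N_1\cap N_2)$. By $(*_{i-2})$ they agree on $M(N_1\cap N_2)$. The
quadruples $(s,h,N_1,N_2)$, with $h$ linearly independent and
$\sspan h\subseteq N_1\cap N_2$, form an irreducible variety, which dominates
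the variety of pairs $(N_1,N_2)$ because $r\leq i-2$. Hence, for general
$(s,h)$, the value $n_{N_1}(s,h)$ does not depend on the choice of a general
$N_1\supseteq\sspan h$. It therefore defines a rational map $n$ from $M(N)$ to
$N$, which restricts to $n_{N_1}$ for general $N_1$.

Consider the affine lines in $M(N)$ along which just one given vector variable
moves. Each lies in some $M(N_1)$, because $r+1\leq i-1$, and the pairs
consisting of such a line and such an $N_1$ form an irreducible variety. So
the restriction of $n$ to a general such line is a polynomial of degree at
most $\deg\sigma$. It follows that the reduced denominator of $n$ involves
none of the variables, and that $n$ is admissible. Thus $n\in\cE(N)$. Finally,
$n=n_0$ on $M(N_0\cap N_1)$ for general $N_1$, and hence on $M(N_0)$.
\end{proof}

\subsection{Proof of the dichotomy}

Let $n_1,\ldots,n_\beta$ be a basis of $\cD$. The vectors
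$n_i(s,h),h_1,\ldots,h_r$ are linearly dependent on $M(N)$ for general $N$ of
dimension $j$, and hence on all of $M(Q)$. On the open set where $h$ is
linearly independent we can therefore write
\begin{equation}\label{e:taut}
n_i=\textstyle\sum_bc_{ib}h_b,
\end{equation}
with regular functions $c_{ib}$. Let $F_1$ be the span of the polynomials
$\xi\circ n_i$ for $\xi\in Q^*$, and put $F'=F+F_1$. By
Lemma~\ref{l:normal}(i), $F'|_{M(N)}=F|_{M(N)}$ for general $N$ of dimension
$j$. So Lemma~\ref{l:second} applies to $F'$.

Take such an $N$, and a nonzero $f\in F_N$. There are $\xi_i\in Q^*$,
vanishing on $N$, such that $f_w=\sum_i\xi_i(w)\,n_i|_{M(N)}$ for all $w$. On
the other hand,~\eqref{e:taut} shows that $\xi_i\circ n_i$ vanishes on $M(N)$,
and that $(\xi_i\circ n_i)_w=\xi_i(w)\,n_i|_{M(N)}$. Hence
$f-\sum\xi_i\circ n_i$ vanishes to second order along $M(N)$, and so is zero.

Thus $F\cap F_1\neq0$, and since $F$ is irreducible, $F\subseteq F_1$. By
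complete reducibility, this inclusion lifts to an equivariant map
$X^*\to Q^*\otimes\cD$. In other words,
\begin{equation}\label{e:factor}
\sigma=\textstyle\sum_i\pi_i\circ n_i,
\end{equation}
where $\sum\pi_i\otimes n_i$ is an invariant element of
$\Hom(Q,X)\otimes\cD$. The $\pi_i$ then span a submodule of $\Hom(Q,X)$, of
dimension at most $\beta\leq\frac13\dim X$.

By Pieri's rule, $\Hom(Q,X)=S^2V^*\otimes X$ is the sum of four irreducible
modules, with highest weights
\begin{equation*}
(1,0,\ldots,0),\quad(1,1,0,\ldots,0,-1),\quad(2,0,\ldots,0,-1),\quad
(2,1,0,\ldots,0,-2).
\end{equation*}
The first consists of the multiplications by elements of $V$. The others have
dimensions $\frac12m(m+1)(m-2)$, $\frac12m(m+2)(m-1)$ and $(\dim Q-3)\dim X$,
all of which exceed $\frac13\dim X$. Hence each $\pi_i$ is multiplication by
an element of $V$. Now~\eqref{e:taut} and~\eqref{e:factor} give alternative
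(i), and Theorem~\ref{t:dich} is proved.\qed

\section{Relations of general systems}\label{s:generic}

\subsection{The socle}

For $h\in Q^r$, put
\begin{equation*}
\soc(h)=\{C\in X: QC\subseteq\sspan hX\}.
\end{equation*}
This contains $V\sspan h$. The next proposition shows that the reverse
inclusion is all we need.

\begin{prop}\label{p:socle}
Suppose that $r<\lfloor m^2/4\rfloor$, and that $\soc(h)=V\sspan h$ for
general $h\in Q^r$. Then a general $h\in Q^r$ has property \textup{(C)}.
\end{prop}
\begin{proof}
Let $(C_a)$ be a relation of a general $h$. Replace $h_c$ by $h_c+\eps w$,
extend the relation, and differentiate. This gives
$wC_c+\sum h_a\dot C_a=0$, and so $C_c\in\soc(h)$. Thus every entry of every
relation of $h$ lies in $V\sspan h$.

Write $C_a=\sum_bv_{ab}h_b$, and let $\gamma_{ab}$ be the symmetric part of
$v_{ab}$. Then $\sum\gamma_{ab}h_ah_b=0$, and we must show that $\gamma=0$.
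Varying $h_c$ as before, and extending $\gamma$ as a symmetric solution of
this equation, we obtain
\begin{equation*}
\textstyle\sum_bh_b\bigl(2\gamma_{cb}w+\sum_a\dot\gamma_{ab}h_a\bigr)=0.
\end{equation*}
This is a relation of $h$, so $\gamma_{cb}w\in V\sspan h$ for every $w\in Q$.
By Proposition~\ref{p:product} we can choose $w$ so that $(h,w)$ has property
(L). Hence $\gamma_{cb}=0$.
\end{proof}

\begin{prop}\label{p:large}
If $1\leq r\leq r_*-2m^{3/2}$, then a general $h\in Q^r$ has property
\textup{(C)}.
\end{prop}
\begin{proof}
The hypothesis forces $m>144$. Put $t=\lceil\sqrt{2m^3/3}\,\rceil+1$ and
$u=\lceil\sqrt{m^3/3}\,\rceil$. Since $(2+\sqrt2)/\sqrt3<1.98$, we have
\begin{equation*}
t+2u+1<1.98\,m^{3/2}+5<2m^{3/2}.
\end{equation*}
Hence $r'<r_*<\dim Q$. As $\dim X<m^3/3$, the conditions~\eqref{e:tu} hold.

The spaces $\soc(h)$ form a vector bundle over a nonempty $G$-invariant
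Zariski open set $\mathcal U\subseteq Q^r$. Let $A$ be the $G$-module of
polynomial maps $s\colon Q^r\to X$, of degree at most $d$, such that
$s(h)\in\soc(h)$ for $h\in\mathcal U$. Clearing denominators in a basis of
rational sections, we see that, for large $d$, the values $s(h)$ fill
$\soc(h)$ for general $h$. Apply Theorem~\ref{t:dich} to $\sigma(s,h)=s(h)$.

Suppose that alternative (ii) holds, and let $N$ be general of dimension $r'$.
Then $\mathcal U\cap N^r$ is dense in $N^r$, so $Q\,\sigma(M(N))\subseteq NX$.
Therefore $Y=QX=NX$, and $\chi(r')\leq0$. This contradicts~\eqref{e:chi},
since $r'<r_*$. So alternative (i) holds, which means that
$\soc(h)=V\sspan h$ for general $h$. Proposition~\ref{p:socle} completes the
proof.
\end{proof}

\subsection{Generic tracefree second fundamental forms}\label{ss:real}

We now collect the results of this part.

\begin{thm}\label{t:generic}
If $1\leq p\leq p(m)$, then the regular forms are a nonempty Zariski open
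subset of $S^2_0\R^{m*}\otimes\R^p$. If $1\leq p<\lfloor m^2/4\rfloor$, the
same is true of the forms with property \textup{(R)}.
\end{thm}
\begin{proof}
Put $r=p+1$. Propositions~\ref{p:product}, \ref{p:kostant} and~\ref{p:large}
show that a general complex system $(h_0,\ldots,h_p)$ has the required
properties. Choose one with $h_0$ nondegenerate, and use $\GL(V)$ to arrange
that $h_0=g$. Subtracting multiples of $g$ from the other $h_a$ makes them
tracefree, without changing the span. So the Zariski open set in question has
a complex point. It therefore has a real one, since real points are Zariski
dense.
\end{proof}

Together with Theorem~\ref{t:bonnet}, this proves the first theorem of the
introduction. The statement made there about the Ricci equation follows from
Proposition~\ref{p:ricci}.

\part{Applications and Examples}

In section~\ref{s:sharp} we show that property (C) is exactly what is needed
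to deduce the Codazzi equation at a point from the $1$-jet of the Gau\ss\
equation. In section~\ref{s:examples} we turn to hypersurfaces, the Weyl
curvature, and spaceforms.

\section{The limits of the reduction}\label{s:sharp}

We say that the Gau\ss\ equation holds \emph{to first order} at $x$ if, for
some $P$, the two sides of~\eqref{e:G} have the same $1$-jet at $x$.

\begin{thm}\label{t:sharp}
For a full form $h\in S^2_0\R^{m*}\otimes\R^p$, the following are
equivalent\textup:
\begin{enumerate}
\item $h$ has property \textup{(C);}
\item whenever $\II^0$ takes the value $h$ at a point $x$ of a conformal
manifold, and the Gau\ss\ equation holds to first order at $x$, the Codazzi
equation holds at $x$ for some metric connection.
\end{enumerate}
If $\frac16(m+1)(m-4)<p<\binom{m+1}2-1$, then they fail for every full $h$.
\end{thm}
\begin{proof}
In the situation of (ii), equation~\eqref{e:bianchi} holds at $x$. Hence (i)
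implies (ii).

Conversely, let $(C_0,\ldots,C_p)$ be a nontrivial relation of
$(g,h_1,\ldots,h_p)$. Choose $\dot P,\dot h_1,\ldots,\dot h_p\in V\otimes Q$
which map to $C_0,\ldots,C_p$ under multiplication. Put
\begin{equation*}
R_0=\tfrac12\textstyle\sum_ah_a^2\in B^{2,2},\qquad
\dot R=g\dot P+\sum_ah_a\dot h_a\in V\otimes B^{2,2}.
\end{equation*}
The relation says that $\dot R$ satisfies the second Bianchi identity. Any
such pair is the curvature and its covariant derivative, at the origin, of a
metric near $0\in\R^m$: they prescribe the quadratic and cubic terms of the
metric in normal coordinates~\cite{KB}.

Extend the $h_a$, and $P=0$, to fields with covariant derivatives $\dot h_a$
and $\dot P$ at the origin. Then~\eqref{e:G} holds to first order there. Let
$\II^0$ be given by the tracefree parts of the fields $h_a$. This changes
$\sum h_a^2$ and $d^Dh_a$ only by multiples of $g$, so the Gau\ss\ equation
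still holds to first order. If~\eqref{e:C} held at the origin, we would have
$C_a=-\sum_b\omega_{ab}h_b-\alpha_ag$ for $a\geq1$, with suitable $\alpha_a$.
As in~\eqref{e:dP}, it would follow that $C_0=\sum\alpha_ah_a$, and the
relation would be trivial.

For the last assertion, $r=p+1$ satisfies $r_*<r<\dim Q$. So $\chi(r)<0$
by~\eqref{e:chi}, and (C) fails.
\end{proof}

\section{Hypersurfaces, Weyl tensors and spaceforms}\label{s:examples}

\subsection{Hypersurfaces}

In codimension one, regularity can be read off from the principal curvatures.

\begin{prop}\label{p:hyper}
Let $p=1$. Then $\II^0$ is regular if and only if $m\geq6$ and each of its
eigenvalues has multiplicity at most $m-4$.
\end{prop}
\begin{proof}
We may assume that $\II^0\neq0$. Property (R) holds because $g$ is injective
on $\Lambda^2V$. Write $g=\sum z_i$ and $\II^0=h=\sum\lambda_iz_i$, where
$z_i=e^i\bar e^i$. Grade $E$ by the set $I$ of indices which occur exactly
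once in a monomial. Multiplication by $g$ and $h$ preserves this grading, so
we may study the relations $gC_0+hC_1=0$ for each $I$ separately.

If $|I|=3$, the equation is $\sum_{j\notin I}z_j(C_0+\lambda_jC_1)=0$, and no
nonzero solution is trivial. There is such a solution precisely when
$\lambda_j$ is constant for $j\notin I$. So the condition on multiplicities is
necessary, and we assume it from now on. In particular $m\geq5$.

If $I=\{i\}$, then $C_0=e^ia$ and $C_1=e^ib$, where $a,b$ are linear in the
$z_j$ with $j\neq i$. Let $g',h'$ be obtained from $g,h$ by omitting $z_i$.
Regarding the $z_j$ as polynomial variables, the equation says that
$q=g'a+h'b$ has the form $\sum c_jz_j^2$. The trivial relations are those with
$q=0$, and they form a line. For $m=5$ there are eight unknowns and six
equations, so (C) fails.

Let $m\geq6$, and suppose that $q\neq0$. Since $q$ has rank at most four, the
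set $K=\{j:c_j\neq0\}$ has at most four elements. The projection of
$\{g'=h'=0\}$ to $\R^K$ is isotropic for $q$. Hence the elements of
$\sspan{g',h'}$ involving only the variables in $K$ form a space of dimension
at least $|K|/2$. If $|K|\leq2$, it follows that $\lambda_j$ is constant for
$j\notin K\cup\{i\}$, which we have excluded. If $|K|\geq3$, this space
contains $g'$, so $m-1\leq4$. Both cases are impossible, and so (C) holds.
\end{proof}

The bound on multiplicities cannot be relaxed in Theorem~\ref{t:bonnet}, even
for exact solutions of the Gau\ss\ equation.

\begin{example}
Let $\Sigma$ be the product of $\R^{m-3}$ and a positively curved Berger
$3$-sphere which is not round. In an orthonormal frame with $e_3$ tangent to
the Hopf fibres, $R=\frac12k^2$, where $k=a(z_1+z_2)+bz_3$ for distinct
positive constants $a,b$. The tracefree part of $k$ satisfies~\eqref{e:G}, and
has an eigenvalue of multiplicity $m-3$. However,
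$d^Dk(e_1,e_2;e_3)=(a-b)g([e_1,e_2],e_3)\neq0$, whereas a term $\alpha g$ has
no such component. So~\eqref{e:C} fails.
\end{example}

\begin{rem}
For $m=6$, the bounds of Theorems~\ref{t:generic} and~\ref{t:sharp} meet:
generic forms are regular for $p\leq2$, and none is regular for $p=3$. For
$m=5$, Theorem~\ref{t:sharp} allows $p=1$, but Proposition~\ref{p:hyper}
excludes it. We do not know whether $m=5$ is the only dimension in which
generic regularity fails for some $p\leq\frac16(m+1)(m-4)$.
\end{rem}

\subsection{A criterion on the Weyl curvature}

Let $\mathcal W_p$ be the set of Weyl parts of the tensors
$\frac12\sum h_a^2$, for regular $h\in S^2_0\R^{m*}\otimes\R^p$. This is an
$O(m)$-invariant semialgebraic cone.

\begin{cor}
If the Weyl curvature of $\Sigma$ lies in $\mathcal W_p$ at every point, then
a dense open subset of $\Sigma$ can be locally conformally immersed in
$S^{m+p}$.
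\end{cor}
\begin{proof}
A surjective semialgebraic map has a semialgebraic section, and the domain of
a semialgebraic map can be partitioned into finitely many smooth submanifolds
on each of which the map is smooth~\cite{BCR}. Apply this to the map from
regular forms onto $\mathcal W_p$. In a local orthonormal frame, the Weyl
curvature is a smooth map into $\mathcal W_p$. The preimages of the pieces are
finitely many locally closed sets, so the union of their interiors is dense.
On each interior we obtain a smooth regular solution of~\eqref{e:G}, and
Theorem~\ref{t:bonnet} applies.
\end{proof}

\subsection{Spaceform geometries}

Finally we record the riemannian counterpart of the main theorem.

\begin{cor}
Let $\II$ be a symmetric form on a riemannian $m$-manifold $\Sigma$, with
values in a euclidean bundle of rank $p$. Suppose that its components
$(h_1,\ldots,h_p)$ form a regular system at each point, which is a generic
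condition if $p\leq p(m)+1$. Then $\Sigma$ can be locally isometrically
immersed in a spaceform of dimension $m+p$ and curvature $c$, with second
fundamental form $\II$, if and only if $R=\frac12\sum h_a^2+\frac c2g^2$.
\end{cor}
\begin{proof}
Genericity follows from Propositions~\ref{p:product}, \ref{p:kostant}
and~\ref{p:large} with $r=p$. The stated equation is~\eqref{e:G} with
$P=\frac c2g$, so~\eqref{e:bianchi} becomes $\sum h_a\,d^Dh_a=0$. As in
Proposition~\ref{p:codazzi}, there is a unique connection
satisfying~\eqref{e:C} with $\alpha_a=0$. In the proof of
Proposition~\ref{p:ricci} we then have $\rho_{a0}=0$, so property (R) for
$(h_1,\ldots,h_p)$ gives~\eqref{e:R}. These are the riemannian
Gau\ss--Codazzi--Ricci equations, and the classical Bonnet theorem provides
the immersion.
\end{proof}

\end{document}
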